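\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\greg}{\mathfrak{g}_{\mathrm{reg}}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\Deg}{\mathrm{Deg}}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{thm*}{Theorem}

\begin{document}

\title{On the degenerate singularities of integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A holomorphic integrable system has a critical set, and inside it the set of points that are degenerate in the sense of Vey and Eliasson. We prove that every irreducible component of the first set has codimension at most two, and that every irreducible component of the second has codimension at most three. We deduce that a point is non-degenerate if and only if the fibre through it is nodal in codimension one. No properness, Lax representation or bi-Hamiltonian structure is assumed. The known bound on the codimension of the Mishchenko--Fomenko bifurcation diagram turns out to hold for all systems with Lagrangian fibres.
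\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}\label{Section: Introduction}

\subsection{Context and main results}
Mishchenko--Fomenko systems \cite{MF} are a standard testing ground for the singularity theory of integrable systems. Such a system is a polynomial map $F_a:\g\longrightarrow\C^b$, where $\g$ is a complex semisimple Lie algebra of rank $\ell$, the element $a$ lies in the regular locus $\greg$, and $b=\frac12(\dim\g+\ell)$. Its components are obtained by expanding the basic invariants of $\g$, evaluated at $x+\lambda a$, in powers of $\lambda$. Its critical values form the \textit{bifurcation diagram} $\Sigma_a$, whose size was studied by Crooks and R\"oser \cite{CR1,CR2}.

\begin{thm*}[Crooks--R\"oser]
The codimension of $\Sigma_a$ in $\C^b$ is one or two. It is one unless $a$ is nilpotent, and both values occur for nilpotent $a$.
\end{thm*}

The proof is Lie-theoretic. Extra structure is also used in the main results on the next question, which is to decide whether a critical point is non-degenerate. Bolsinov--Oshemkov \cite{BO} and Bolsinov--Izosimov \cite{BI} answer it by means of a pencil of Poisson brackets, and Izosimov \cite{Iz} by means of a nodal spectral curve. We show that both questions are governed by general laws.

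Let $(M,\omega)$ be a connected holomorphic symplectic manifold of dimension $2n$. By an \textit{integrable system} we mean a holomorphic map
$$F=(f_1,\ldots,f_n):M\longrightarrow\C^n$$
whose components Poisson-commute and whose differential is surjective at some point. The \textit{corank} of $x\in M$ is the dimension $k$ of
$$\kk_x:=\{\xi\in\C^n: d(\xi\cdot F)_x=0\},$$
and $\Crit(F)$ denotes the set of points of positive corank. Put $K_x:=\ker(dF_x)$, and let $W_x\subseteq K_x$ be the span of the Hamiltonian vectors $X_{f_j}(x)$. Then $N_x:=K_x/W_x$ is a symplectic vector space of dimension $2k$. Each $\xi\in\kk_x$ acts on $N_x$ through the linearization of $X_{\xi\cdot F}$ at $x$. The point $x$ is \textit{non-degenerate} if the image of $\kk_x\longrightarrow\mathfrak{sp}(N_x)$ is a Cartan subalgebra; in particular, regular points are non-degenerate. This is the condition under which the normal form theory and most of the topological theory of singularities apply \cite{BF,Vey,Zung}. The remaining points form an analytic subset $\Deg(F)\subseteq\Crit(F)$. Finally, let
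$$L_x:=F^{-1}(F(x))$$
be the fibre through $x$, regarded as a possibly non-reduced complex space.

Our first result is a purity theorem.

\begin{thm}\label{Thm: Purity}
Let $F:M\longrightarrow\C^n$ be an integrable system.
\begin{itemize}
\item[(i)] Every irreducible component of $\Crit(F)$ has codimension at most two in $M$.
\item[(ii)] Every irreducible component of $\Deg(F)$ has codimension at most three in $M$.
\item[(iii)] If $x\in\Crit(F)$, then $\dim_x(\Crit(F)\cap L_x)\geq n-1$. If $x\in\Deg(F)$, then $\dim_x(\Deg(F)\cap L_x)\geq n-1$.
\end{itemize}
\end{thm}

All of these bounds are sharp. For $n\geq2$ they show that a degenerate point is never isolated, even within its own fibre.

Call $L_x$ \textit{nodal in codimension one at $x$} if, near $x$ and outside an analytic subset of dimension at most $n-2$, each germ of $L_x$ is isomorphic to $\C^n$ or to $\{uv=0\}\times\C^{n-1}$. Equivalently, $L_x$ is demi-normal of dimension $n$ near $x$. Our second result characterizes non-degeneracy in these terms.

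\begin{thm}\label{Thm: Criterion}
Let $F:M\longrightarrow\C^n$ be an integrable system. The following conditions on $x\in M$ are equivalent.
\begin{itemize}
\item[(a)] The point $x$ is non-degenerate.
\item[(b)] The germ $(L_x,x)$ is isomorphic to $(\{uv=0\}^k\times\C^{n-k},0)$ for some $k$.
\item[(c)] The fibre $L_x$ is nodal in codimension one at $x$.
\end{itemize}
\end{thm}

Condition (c) does not mention the symplectic form, the Hessians of the $f_j$, or the neighbouring fibres. It also ignores any subset of codimension two in the fibre, and this subset will usually contain $x$. By Vey's theorem, (c) nevertheless determines the germ of the system at $x$ up to symplectomorphism and a change of target coordinates, once the corank is known. Nothing similar holds for arbitrary maps. A general pair of quadrics on $\C^4$ has a zero fibre that is smooth in codimension one, and yet it is the cone over an elliptic curve.

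Theorem \ref{Thm: Purity}(i) follows quickly from a three-term complex that Sawon \cite{Sawon} used for compact Lagrangian fibrations. For proper systems, Hwang and Oguiso \cite{HO} proved that the critical values form a hypersurface. K\"allstr\"om \cite{Kallstrom} obtained purity bounds for general morphisms, and these grow with the dimension of the fibres. The main new assertion is Theorem \ref{Thm: Purity}(ii), from which the statements about degenerate points in fibres are deduced. It is reminiscent of the codimension-three bound of Gualtieri and Pym \cite{GP} for singularities of log symplectic divisors. Its proof combines a smoothness criterion for symplectic subvarieties with the depth argument behind Hartshorne's connectedness theorem \cite{Hartshorne}.

Our results concern holomorphic systems. They apply to a real-analytic system after complexification, but Theorem \ref{Thm: Purity}(ii) is false for the set of real points alone (Example \ref{Example: Hopf}).

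Section \ref{Section: Ingredients} collects the local facts that we need. Section \ref{Section: Proofs} proves Theorems \ref{Thm: Purity} and \ref{Thm: Criterion}. Section \ref{Section: Consequences} applies them to bifurcation diagrams, to families and to Mishchenko--Fomenko systems, and ends with examples.

\section{Some ingredients}\label{Section: Ingredients}

\subsection{Preliminaries on non-degenerate points}
We keep the notation of Section \ref{Section: Introduction}. Hamiltonian vector fields are defined by $\omega(X_h,\cdot)=dh$, and $V^{\omega}$ denotes the $\omega$-orthogonal of a subspace $V$. Note that
$$W_x=K_x^{\omega},\qquad\dim(K_x)=n+k,\qquad\dim(W_x)=n-k$$
at a point of corank $k$. Our main tool is the coherent sheaf
$$\QQ:=\mathrm{coker}\big(dF:\mathcal{T}_M\longrightarrow\OO_M^{\,n}\big).$$
Its support is $\Crit(F)$, and the minimal number of generators of $\QQ_x$ is the corank of $x$. Changing coordinates on the target of $F$ does not change the isomorphism class of $\QQ$.

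We use the following normal form. It is due to Vey \cite{Vey} for $k=n$; for the general case see \cite{Ito} and \cite[Section 3]{Zung}.

\begin{thm}\label{Thm: Vey}
Suppose that $x$ is non-degenerate of corank $k$. There are Darboux coordinates $(u_i,v_i)$ centred at $x$, and local coordinates on $\C^n$ centred at $F(x)$, in which
$$F=(u_1v_1,\ldots,u_kv_k,v_{k+1},\ldots,v_n).$$
\end{thm}

\begin{lem}\label{Lemma: Nondegenerate}
The following statements hold.
\begin{itemize}
\item[(i)] Near a non-degenerate point of corank $k$, the set $\Crit(F)$ is a union of $k$ distinct symplectic submanifolds $Z_1,\ldots,Z_k$ of codimension two, and $\QQ\cong\OO_{Z_1}\oplus\cdots\oplus\OO_{Z_k}$.
\item[(ii)] The set $\Deg(F)$ is a closed analytic subset of $M$.
\end{itemize}
\end{lem}

\begin{proof}
In the coordinates of Theorem \ref{Thm: Vey}, the image of $dF$ is $(u_1,v_1)\oplus\cdots\oplus(u_k,v_k)\oplus\OO_M^{\,n-k}$. This gives (i), with $Z_i=\{u_i=v_i=0\}$. Every point of the normal form is non-degenerate, so $\Deg(F)$ is closed. In a Darboux chart, non-degeneracy is a Zariski-constructible condition on the $2$-jet of $F$. Hence $\Deg(F)$ is locally analytically constructible, and a closed constructible set is analytic.
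\end{proof}

\begin{lem}\label{Lemma: Corank one}
Let $x\in M$.
\begin{itemize}
\item[(i)] If $(L_x,x)\cong(\C^n,0)$, then $x$ is a regular point.
\item[(ii)] If $(L_x,x)\cong(\{uv=0\}\times\C^{n-1},0)$, then $x$ is non-degenerate of corank one.
\end{itemize}
\end{lem}

\begin{proof}
The Zariski tangent space of $L_x$ at $x$ is $K_x$, of dimension $n+k$. This proves (i), and it shows that $k=1$ in (ii).

In the situation of (ii), make an affine change of the target so that $F(x)=0$ and $(df_1)_x=0$. The Darboux--Carath\'eodory theorem gives Darboux coordinates centred at $x$ with $f_j=v_j$ for $j\geq2$. As $f_1$ commutes with these functions, it does not depend on $u_2,\ldots,u_n$. Let $h(u_1,v_1)$ be its restriction to $v_2=\cdots=v_n=0$. Then $L_x=\{h=0\}\times\C^{n-1}$. Comparing tangent cones shows that the quadratic part of $h$ has rank two. The space $\kk_x$ acts on $N_x\cong\C^2$ through the Hamiltonian vector field of this quadratic part, which spans a Cartan subalgebra of $\mathfrak{sl}_2$.
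\end{proof}

\subsection{The cokernel of the differential}
Commutativity of the $f_j$ says that
\begin{equation}\label{Equation: Complex}
0\longrightarrow\OO_M^{\,n}\overset{X}{\longrightarrow}\mathcal{T}_M\overset{dF}{\longrightarrow}\OO_M^{\,n}
\end{equation}
is a complex, where $X$ sends the $j$-th basis vector to $X_{f_j}$.

\begin{prop}\label{Proposition: CM}
Suppose that $\Crit(F)$ has codimension at least two at $x\in\Crit(F)$. Then $\QQ_x$ is a Cohen--Macaulay module of dimension $2n-2$. In particular, the germ of $\Crit(F)$ at $x$ has pure codimension two.
\end{prop}

\begin{proof}
Both maps in \eqref{Equation: Complex} have rank $n$, and these ranks add up to the rank of $\mathcal{T}_M$. The $n\times n$ minors of either map cut out $\Crit(F)$, so they generate an ideal of grade at least two in $\OO_{M,x}$. The Buchsbaum--Eisenbud criterion \cite{BE} therefore shows that \eqref{Equation: Complex} is a free resolution of $\QQ_x$. The Auslander--Buchsbaum formula gives $\mathrm{depth}(\QQ_x)\geq2n-2$, while $\dim(\QQ_x)\leq2n-2$ by hypothesis.
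\end{proof}

\subsection{Subvarieties that are symplectic in codimension one}
The next result does not involve $F$.

\begin{prop}\label{Proposition: Smoothness}
Let $(Z,x)$ be an irreducible analytic germ in $M$, with normalization $\nu:(Y,y)\longrightarrow(Z,x)$. Suppose that $Y$ is smooth and $\nu^*\omega$ is non-degenerate outside an analytic subset of codimension at least two in $Y$. Then $(Z,x)$ is the germ of a smooth symplectic submanifold.
\end{prop}

\begin{proof}
Let $Y^{\circ}$ be the complement of the given subset, and write $2m=\dim(Y)$. The form $\nu^*\omega$ defines a Poisson bracket on $Y^{\circ}$. Since $Y$ is normal, the bracket of two holomorphic functions extends across $Y\setminus Y^{\circ}$. Thus $\OO_{Y,y}$ is a Poisson algebra.

Choose Darboux coordinates $z_1,\ldots,z_{2n}$ on $M$ centred at $x$. Let $\Pi_0$ be the constant invertible matrix of their brackets on $M$, and let $\Pi$ be the holomorphic matrix of the brackets of their pull-backs to $Y$. For $p\in Y^{\circ}$, let $E(p)$ be the $\omega$-orthogonal projection of $\C^{2n}$ onto the symplectic subspace $d\nu(T_pY)$. This projection takes the Hamiltonian vector of a function on $M$ to the Hamiltonian vector of its pull-back. Hence
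$$E=\Pi\,\Pi_0^{-1}\quad\text{on }Y^{\circ}.$$
The right-hand side is holomorphic on all of $Y$. By continuity it is everywhere an idempotent of trace $2m$. It follows that $\Pi(y)$ has rank $2m$.

A skew-symmetric matrix of rank $2m$ has a non-zero principal minor of size $2m$. After renumbering, the derivations $D_i:=\{z_i,\cdot\}$ of $\OO_{Y,y}$, for $1\leq i\leq2m$, are such that $\det(D_iz_j)_{1\leq i,j\leq 2m}$ is a unit. The Nagata--Zariski--Lipman theorem \cite[Theorem 30.1]{Matsumura} says that in this situation
$$\widehat{\OO}_{Y,y}=B[[z_1,\ldots,z_{2m}]]$$
for some subring $B$. The left-hand side is reduced of dimension $2m$, so $B=\C$.

We conclude that $Y$ is smooth at $y$ and that $\nu$ is an embedding near $y$. The top power of $\nu^*\omega$ has no zeros outside a subset of codimension two in the manifold $Y$, so it has no zeros at all.
\end{proof}

\section{The proofs of Theorems \ref{Thm: Purity} and \ref{Thm: Criterion}}\label{Section: Proofs}

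\subsection{A recognition lemma}
We begin with a converse to Lemma \ref{Lemma: Nondegenerate}(i). Write $R=\OO_{M,x}$, and let $\m$ be its maximal ideal.

\begin{lem}\label{Lemma: Recognition}
Let $Z_1,\ldots,Z_k$ be germs at $x$ of symplectic submanifolds of codimension two, with ideals $I_1,\ldots,I_k\subseteq R$. If $\QQ_x\cong R/I_1\oplus\cdots\oplus R/I_k$, then $x$ is non-degenerate.
\end{lem}

\begin{proof}
Counting generators shows that $x$ has corank $k$. Lift the surjection $R^n\longrightarrow\bigoplus_iR/I_i$ to an $R$-linear map
$$\xi=(\xi_1,\ldots,\xi_k):R^n\longrightarrow R^k.$$
This map is surjective by Nakayama's lemma, and
\begin{equation}\label{Equation: Image}
\mathrm{im}(dF)=\xi^{-1}(I_1\oplus\cdots\oplus I_k).
\end{equation}
The values $\xi_1(x),\ldots,\xi_k(x)$ are linearly independent and annihilate the image of $dF_x$. They therefore form a basis of $\kk_x$. Put $h_i:=\xi_i(x)\cdot F$, and let $A_i\in\mathfrak{sp}(T_xM)$ be the linearization of $X_{h_i}$ at $x$. Consider also the symplectic planes
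$$P_i:=(T_xZ_i)^{\omega}.$$

We claim that $w\mapsto(A_1w,\ldots,A_kw)$ defines a surjection
\begin{equation}\label{Equation: Surjection}
K_x\longrightarrow P_1\oplus\cdots\oplus P_k.
\end{equation}
Let $V$ be a germ of vector field whose value $w=V(x)$ lies in $K_x$, and put $g_i:=\xi_i(dF(V))$. Then $g_i\in I_i$ by \eqref{Equation: Image}. Both $dF(V)$ and $dh_i$ vanish at $x$, so
\begin{equation}\label{Equation: Hessian}
(dg_i)_x=d(Vh_i)_x=\mathrm{Hess}_x(h_i)(w,\cdot)=\omega(A_iw,\cdot).
\end{equation}
The differentials at $x$ of the elements of $I_i$ are exactly the covectors vanishing on $T_xZ_i$. Hence $A_iw\in P_i$.

Conversely, let $g_i\in I_i$ be arbitrary. Since $\xi$ has an $R$-linear section and each $g_i$ lies in $\m$, there is $c\in\m R^n$ with $\xi(c)=(g_1,\ldots,g_k)$. By \eqref{Equation: Image} we have $c=dF(V)$ for some $V$. As $c$ vanishes at $x$, the vector $V(x)$ lies in $K_x$. Now \eqref{Equation: Hessian} shows that \eqref{Equation: Surjection} is onto, which proves the claim.

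The field $X_{h_i}$ vanishes at $x$ and commutes with each $X_{f_j}$, so $A_iW_x=0$. As $A_i\in\mathfrak{sp}(T_xM)$, its image lies in $W_x^{\omega}=K_x$, and therefore $P_i\subseteq K_x$. The kernel of \eqref{Equation: Surjection} contains $W_x$ and has dimension $(n+k)-2k=n-k$. It thus equals $W_x$. We also have $P_i\cap W_x=0$, because $P_i$ is symplectic and $W_x$ is the radical of $\omega|_{K_x}$.

Let $\overline{A}_i$ be the operator induced by $A_i$ on $N_x$, and let $\overline{P}_i\subseteq N_x$ be the image of $P_i$. The previous paragraph shows that $\overline{A}_i$ has the symplectic plane $\overline{P}_i$ as its image, and that the $\overline{A}_i$ have no common kernel. Since $\ker(\overline{A}_i)=\overline{P}_i^{\,\omega}$, the planes $\overline{P}_i$ span $N_x$. Their sum is direct for reasons of dimension.

The operators $\overline{A}_i$ commute. For $i\neq j$, the image of $\overline{A}_i\overline{A}_j$ therefore lies in $\overline{P}_i\cap\overline{P}_j=0$. This means that $\overline{P}_j\subseteq\overline{P}_i^{\,\omega}$. So $N_x$ is the orthogonal direct sum of the $\overline{P}_i$. The operator $\overline{A}_i$ is zero on $\overline{P}_j$ for $j\neq i$ and is invertible on $\overline{P}_i$. An invertible element of $\mathfrak{sp}(\overline{P}_i)\cong\mathfrak{sl}_2$ is semisimple, so $\overline{A}_1,\ldots,\overline{A}_k$ span a Cartan subalgebra of $\mathfrak{sp}(N_x)$.
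\end{proof}

\subsection{The proof of Theorem \ref{Thm: Purity}(i) and (ii)}
Suppose that $\Crit(F)$ had a component of codimension at least three. Applying Proposition \ref{Proposition: CM} at a point lying on this component and on no other gives a contradiction. This proves (i).

Part (ii) will follow in the same way from the next result.

\begin{prop}\label{Proposition: Main}
If $\Deg(F)$ has codimension at least four in $M$, then it is empty.
\end{prop}

\begin{proof}
Write $D=\Deg(F)$, and suppose that $x\in D$. By Lemma \ref{Lemma: Nondegenerate}(i), the set $\Crit(F)$ has codimension at least two. Proposition \ref{Proposition: CM} then shows that $\QQ_x$ is Cohen--Macaulay and that $\Crit(F)$ has pure codimension two near $x$. Consequently $D$ has codimension at least two in $\Crit(F)$.

Let $Z_1,\ldots,Z_m$ be the irreducible components of the germ of $\Crit(F)$ at $x$. Away from $D$, each $Z_i$ is locally a union of symplectic submanifolds, again by Lemma \ref{Lemma: Nondegenerate}(i). Its normalization is finite over it, and so satisfies the hypothesis of Proposition \ref{Proposition: Smoothness}. After shrinking $M$ around $x$, we may therefore assume that the $Z_i$ are distinct, connected, closed symplectic submanifolds whose union is $\Crit(F)$.

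Let $\mathcal{L}_i$ be the double dual of the $\OO_{Z_i}$-module $\QQ\otimes\OO_{Z_i}$, and consider the natural map
$$\varphi:\QQ\longrightarrow\mathcal{L}:=\mathcal{L}_1\oplus\cdots\oplus\mathcal{L}_m.$$
If $p\notin D$, the branches of $\Crit(F)$ at $p$ are the germs of those $Z_i$ that contain $p$. Lemma \ref{Lemma: Nondegenerate}(i) identifies $\QQ_p$ with the direct sum of their local rings. For $j\neq i$, the module $\OO_{Z_j}\otimes\OO_{Z_i}$ is torsion over $\OO_{Z_i}$. It follows that $\varphi$ is an isomorphism off $D$, and that each $\mathcal{L}_i$ has rank one. A reflexive sheaf of rank one on a manifold is a line bundle. Hence
$$\mathcal{L}_x\cong R/I_1\oplus\cdots\oplus R/I_m,$$
where $I_i$ is the ideal of $Z_i$. In particular, $\mathcal{L}_x$ is also Cohen--Macaulay of dimension $2n-2$.

We now show that $\varphi_x$ is an isomorphism. Its kernel is supported on $D$. It is therefore zero, since all associated primes of $\QQ_x$ have height two. Suppose that its cokernel $\mathcal{E}$ is non-zero, and let $\mathfrak{p}\subseteq R$ be a minimal prime of the support of $\mathcal{E}$. This prime has height at least four, so the localizations of $\QQ_x$ and $\mathcal{L}_x$ at $\mathfrak{p}$ have depth at least two. The exact sequence
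$$0\longrightarrow(\QQ_x)_{\mathfrak{p}}\longrightarrow(\mathcal{L}_x)_{\mathfrak{p}}\longrightarrow\mathcal{E}_{\mathfrak{p}}\longrightarrow0$$
then forces $\mathcal{E}_{\mathfrak{p}}$ to have positive depth. This is impossible for a non-zero module of finite length.

Thus $\QQ_x\cong\bigoplus_iR/I_i$. Lemma \ref{Lemma: Recognition} shows that $x$ is non-degenerate, contrary to the choice of $x$.
\end{proof}

Suppose that $\Deg(F)$ had a component of codimension at least four. Proposition \ref{Proposition: Main} would then fail on a small neighbourhood of a point lying on this component and on no other. This proves Theorem \ref{Thm: Purity}(ii).

\subsection{The proof of Theorem \ref{Thm: Purity}(iii)}
Let $Z$ be an irreducible component of $\Crit(F)$ or of $\Deg(F)$ that contains $x$, and write $\dim(Z)=2n-c$. Parts (i) and (ii) give $c\leq3$. Let $k$ be the corank at a general point of $Z$, and let $r$ be the generic rank of $F|_Z$. We clearly have
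\begin{equation}\label{Equation: First}
r\leq n-k.
\end{equation}

The local flows of the $X_{f_j}$ preserve $\omega$ and $F$, and hence preserve $\Crit(F)$ and $\Deg(F)$. These fields are therefore tangent to $Z$ at a general point $p$. It follows that the kernel of $d(F|_Z)_p$ contains the $(n-k)$-dimensional space $W_p$, so that
\begin{equation}\label{Equation: Second}
r\leq(2n-c)-(n-k).
\end{equation}
Adding \eqref{Equation: First} and \eqref{Equation: Second} gives $r\leq n-\lceil c/2\rceil$. The general fibre of $F|_Z$ thus has dimension
$$2n-c-r\geq n-\lfloor c/2\rfloor\geq n-1.$$
Upper semicontinuity of fibre dimension yields $\dim_x(Z\cap L_x)\geq n-1$, as required.

\subsection{The proof of Theorem \ref{Thm: Criterion}}
The implication (a)$\Rightarrow$(b) follows from Theorem \ref{Thm: Vey}. In $\{uv=0\}^k\times\C^{n-k}$, the points at which two or more factors are singular form a subset of dimension at most $n-2$. This gives (b)$\Rightarrow$(c).

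Assume (c). Lemma \ref{Lemma: Corank one} shows that, near $x$, every point of $L_x$ outside an analytic subset of dimension at most $n-2$ is non-degenerate. Theorem \ref{Thm: Purity}(iii) then rules out $x\in\Deg(F)$. This proves (a).

\section{Some consequences}\label{Section: Consequences}

\subsection{Testing non-degeneracy in corank one}
At a point of corank one, non-degeneracy is just the Morse condition for a function of two variables. Theorem \ref{Thm: Purity}(iii) often reduces the general case to this one.

\begin{cor}\label{Cor: Corank one}
Suppose that, near $x$, the points of $L_x$ of corank at least two form a set of dimension at most $n-2$. Then $x$ is non-degenerate if and only if all points of $L_x$ of corank one sufficiently near $x$ are non-degenerate.
\end{cor}

\begin{proof}
One direction holds because $\Deg(F)$ is closed. For the other, the assumptions give $\dim(\Deg(F)\cap L_x)\leq n-2$ near $x$, and Theorem \ref{Thm: Purity}(iii) applies.
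\end{proof}

A local orbit of the commuting flows through a point of corank $k$ has dimension $n-k$. The hypothesis of Corollary \ref{Cor: Corank one} therefore holds whenever a neighbourhood of $x$ in $L_x$ consists of finitely many such orbits.

\subsection{Bifurcation diagrams}
For an irreducible analytic set $Z\subseteq M$, we define the dimension of $F(Z)$ to be the generic rank of $F|_Z$. In the algebraic case this is the dimension of the closure of $F(Z)$.

\begin{cor}\label{Cor: Bifurcation}
Suppose that all fibres of $F$ have dimension $n$. Let $Z$ be an irreducible component of $\Crit(F)$ (resp.\ $\Deg(F)$). Then $F(Z)$ has codimension at most two (resp.\ three) in $\C^n$. Equality can hold only if $Z$ is a union of irreducible components of fibres, along which those fibres are non-reduced.
\end{cor}

\begin{proof}
The fibres of $F|_Z$ have dimension at most $n$, so the bound follows from Theorem \ref{Thm: Purity}. If it is attained, then every non-empty fibre of $F|_Z$ has pure dimension $n$, and is thus a union of components of a fibre of $F$. The Zariski tangent space of that fibre has dimension greater than $n$ at every point of these components, since they consist of critical points. The fibre is therefore non-reduced along them.
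\end{proof}

In particular, if the fibres are reduced of dimension $n$, then every component of the critical set maps onto a set of codimension one.

\subsection{Families}
Let $S\subseteq\C^s$ be a connected open set. Let $F_t:M\longrightarrow\C^n$, for $t\in S$, be a holomorphic family of integrable systems. The map
\begin{equation}\label{Equation: Suspension}
\widetilde{F}:M\times T^*S\longrightarrow\C^{n+s},\qquad(x,t,\tau)\mapsto(F_t(x),t)
\end{equation}
is again an integrable system. The spaces $K$ and $W$ of $\widetilde{F}$ at $(x,t,\tau)$ are obtained from those of $F_t$ at $x$ by adding the $\tau$-directions. The two systems thus have the same space $N$, and their Hessians induce the same subalgebra of $\mathfrak{sp}(N)$. It follows that $(x,t,\tau)$ is critical (resp.\ degenerate) for $\widetilde{F}$ exactly when $x$ is critical (resp.\ degenerate) for $F_t$.

This gives a condition under which degeneracy cannot be removed by an integrable perturbation.

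\begin{cor}\label{Cor: Persistence}
Suppose that $x\in\Deg(F_{t_0})$ and that $\Deg(F_{t_0})$ has codimension three at $x$. For every neighbourhood $U$ of $x$, the system $F_t$ has degenerate points in $U$ for all $t$ sufficiently near $t_0$.
\end{cor}

\begin{proof}
Let $D$ be an irreducible component at $(x,t_0)$ of the set $\{(y,t):y\in\Deg(F_t)\}$. Theorem \ref{Thm: Purity}(ii), applied to \eqref{Equation: Suspension}, gives $\dim(D)\geq2n-3+s$. The fibre of $D\longrightarrow S$ through $(x,t_0)$ has dimension at most $2n-3$. This projection is therefore equidimensional near $(x,t_0)$, with fibres of dimension $\dim(D)-s$, and so it is open there.
\end{proof}

\subsection{Mishchenko--Fomenko systems}
Let $\g$ be a non-zero complex semisimple Lie algebra, and let $a\in\greg$. Among the $b$ components of $F_a$ are the $\ell$ basic invariants. These define a submersion on $\greg$ whose fibres are the regular adjoint orbits, of dimension $2(b-\ell)$ \cite{Kostant}. Moreau \cite{Moreau} proved that the components of $F_a$ form a regular sequence, so that all fibres of $F_a$ have pure dimension $b-\ell$. The remaining $b-\ell$ components therefore restrict to an integrable system on each regular orbit. We call $x\in\greg$ \textit{degenerate} if it is degenerate for the system on its orbit.

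\begin{cor}\label{Cor: MF}
The following statements hold for every $a\in\greg$.
\begin{itemize}
\item[(i)] A point $x\in\greg$ is non-degenerate if and only if $F_a^{-1}(F_a(x))$ is nodal in codimension one at $x$.
\item[(ii)] Every irreducible component of the set of degenerate points in $\greg$ has codimension at most three.
\item[(iii)] The bifurcation diagram $\Sigma_a$ has codimension one or two. If it has codimension two, then the critical set of $F_a|_{\greg}$ is a union of non-reduced components of fibres.
\end{itemize}
\end{cor}

\begin{proof}
Part (i) is Theorem \ref{Thm: Criterion} for the orbit of $x$. Darboux's theorem with parameters presents $F_a|_{\greg}$ locally as a family of integrable systems, with the basic invariants as parameters. Part (ii) now follows by applying Theorem \ref{Thm: Purity}(ii) to \eqref{Equation: Suspension}.

The gradients at $a$ of the components of $F_a$ lie in the centralizer of $a$, whose dimension is $\ell<b$. Hence $a\in\greg$ is a critical point. Part (iii) follows from Sard's theorem and from Corollary \ref{Cor: Bifurcation}, applied to \eqref{Equation: Suspension}.
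\end{proof}

The first sentence of (iii) is due to Crooks and R\"oser \cite{CR1}. The second sentence accounts for their example of codimension two. For $\g=\mathfrak{sl}_2$ and nilpotent $a$, the critical set is the line $\C a$, and this line is a fibre of multiplicity two.

\subsection{Examples}
In each example $(q_1,q_2,p_1,p_2)$ are Darboux coordinates.

\begin{ex}
Let $F=(q_1,\;p_2^2+q_2^3+q_1q_2)$. Then
$$\Crit(F)=\{p_2=q_1+3q_2^2=0\}\quad\text{and}\quad\Deg(F)=\{p_2=q_1=q_2=0\}.$$
Both sets meet the zero fibre in a line. This system, and its products with regular ones, attain all the bounds in Theorem \ref{Thm: Purity}.
\end{ex}

\begin{ex}
On the open set $q_1\neq q_2$, define a St\"ackel system $F=(f_1,f_2)$ by the equations
$$p_i^2=f_1q_i-f_2,\qquad i=1,2.$$
The fibre over $(c_1,c_2)$ is open in the square of the curve $p^2=c_1q-c_2$, and this curve is smooth unless $c_1=c_2=0$. Hence $\Crit(F)=\{p_1=p_2=0\}$. The differential $dF$ vanishes on this set, so every critical point is degenerate and none has corank one. The hypothesis of Corollary \ref{Cor: Corank one} therefore cannot be omitted. The only critical value is $0$, as permitted by Corollary \ref{Cor: Bifurcation}.
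\end{ex}

\begin{ex}\label{Example: Hopf}
Consider the real system
$$J=q_1p_2-q_2p_1,\qquad H=p_1^2+p_2^2+(q_1^2+q_2^2)^2.$$
The origin is degenerate, because the linearization of $X_H$ there is nilpotent. The other real critical points lie on circular orbits. They are non-degenerate, since the effective potential $J^2/r^2+r^4$ has positive second derivative. So the origin is the only real degenerate point, and it has codimension four in $\mathbb{R}^4$.

The degenerate points predicted by Theorem \ref{Thm: Purity} are complex. Along the two lines $\{p_1=p_2=0,\ q_1=\pm\sqrt{-1}\,q_2\}$ we have $dH=0$, and the linearization of $X_H$ is nilpotent. These lines lie in the zero fibre and consist of degenerate points.
\end{ex}

\end{document}
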